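\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}

\begin{document}

\title[The splitting conjecture for fractional moments]{The splitting conjecture for fractional moments of the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Riemann hypothesis, we prove that for $k$ near $2$ the Keating--Snaith conjecture and the splitting conjecture of Gonek--Hughes--Keating for the $2k$th moment hold with relative error $O(|k-2|)+o(1)$. Both are therefore true whenever $k\to2$, from either side and at any rate. For $0<k\leqs4/3$ the two sides of the splitting conjecture differ asymptotically by at most $8\%$. For every $k>0$, the Euler products over almost all blocks of primes split off asymptotically. The conjecture remains open for each fixed $k\neq0,1,2$.
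\end{abstract}

\maketitle

\section{Introduction}

For a function $F$ on the critical line write
\[
\av{F}=\frac1T\int_T^{2T}F(\tfrac12+it)\,dt.
\]
An asymptotic formula for $\av{|\zeta|^{2k}}$ is known for two fixed positive values of $k$, namely $k=1$ (Hardy--Littlewood \cite{HL}) and $k=2$ (Ingham \cite{I}). Keating and Snaith \cite{KS} predict that for every real $k>-1/2$,
\begin{equation}\label{KS}
\av{|\zeta|^{2k}}\sim a(k)g(k)(\log T)^{k^2},
\end{equation}
where, with $G$ denoting Barnes' function,
\[
a(k)=\prod_p\Big(1-\frac1p\Big)^{k^2}\sum_{m\geqs0}\frac{d_k(p^m)^2}{p^m},
\qquad
g(k)=\frac{G(k+1)^2}{G(2k+1)}.
\]

The hybrid model of Gonek, Hughes and Keating \cite{GHK} explains why the constant should be a product of two factors. Fix $0<\epsilon_0\leqs1$ and suppose, here and throughout, that
\[
X,T\to\infty,\qquad X\leqs X_0:=(\log T)^{2-\epsilon_0}.
\]
By Theorem 1 of \cite{GHK}, for $s=\frac12+it$ and $t\in[T,2T]$,
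\begin{equation}\label{hybrid}
\zeta(s)=(1+o(1))P_X(s)Z_X(s),
\qquad
P_X(s)=\exp\Big(\sum_{p^m\leqs X}\frac1{mp^{ms}}\Big).
\end{equation}
Here $Z_X$ is a smoothed product over the zeros near $s$, about which we need nothing beyond \eqref{hybrid}. The same authors proved that $\av{|P_X|^{2k}}\sim a(k)(e^\gamma\log X)^{k^2}$ and used random matrices to predict
\begin{equation}\label{Zconj}
\av{|Z_X|^{2k}}\sim g(k)\Big(\frac{\log T}{e^\gamma\log X}\Big)^{k^2}.
\end{equation}
These two formulas give \eqref{KS} if the primes and the zeros are uncorrelated in the following sense.

\begin{conj}[Splitting conjecture, \cite{GHK}]
For fixed $k>-1/2$,
\[
R_k:=\frac{\av{|P_X|^{2k}}\av{|Z_X|^{2k}}}{\av{|\zeta|^{2k}}}\longrightarrow1.
\]
\end{conj}

The cases $k=1,2$ were settled in \cite{GHK}. Heap \cite{H} proved on the Riemann hypothesis (RH) that $R_k\asymp1$ for all $k>0$, in a wider range of $X$, with unspecified constants. In this paper we study the value of $R_k$ when $k$ is not an integer. A proof of RH has recently been announced (see \cite{L}); we keep RH as an explicit hypothesis.

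Our first result gives the asymptotic formulas for exponents near $2$.

\begin{thm}\label{near thm}
Assume RH. There is an absolute constant $c>0$ such that, uniformly for $|k-2|\leqs c$,
\[
\av{|\zeta|^{2k}}=\big(1+O(|k-2|)+o(1)\big)\,a(k)g(k)(\log T)^{k^2}
\]
and
\[
R_k=1+O(|k-2|)+o(1).
\]
In particular \eqref{KS}, \eqref{Zconj} and $R_k\to1$ all hold when $k=k(T)\to2$.
\end{thm}

To see what this adds to Ingham's theorem, recall that under the measure $|\zeta|^4dt$ the quantity $\log|\zeta|$ has fluctuations of size $\sqrt{\log\log T}$ about its mean (Fazzari \cite{F}). Together with Harper's moment bounds \cite{Ha}, this weighted central limit theorem covers $k-2\ll(\log\log T)^{-1/2}$. Outside that range the $2k$th moment comes from values of $t$ which contribute a negligible part of the fourth moment. To our knowledge Theorem \ref{near thm} gives the first asymptotic formula for exponents $k>2$ outside that range.

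Further from $2$ we obtain explicit bounds for $R_k$. Put
\[
c_k=\frac{2}{(k^2+1)(2-k)}=1+\frac{k(k-1)^2}{(k^2+1)(2-k)}.
\]

\begin{thm}\label{explicit thm}
Assume RH. Uniformly for $k$ in compact subsets of $(0,2)$,
\[
c_k^{-1}-o(1)\leqs R_k\leqs c_k+o(1).
\]
In particular $R_k\to1$ when $k=k(T)\to1$, and for each $0<k\leqs4/3$,
\[
\tfrac{25}{27}-o(1)\leqs R_k\leqs\tfrac{27}{25}+o(1).
\]
\end{thm}

For arbitrary $k>0$ we can split off parts of the Euler product. Given a set $\cP$ of primes up to $X$, let
\[
P_\cP(s)=\exp\Big(\sum_{p\in\cP}\ \sum_{m:\,p^m\leqs X}\frac1{mp^{ms}}\Big),
\qquad
R_k(\cP)=\frac{\av{|P_\cP|^{2k}}\av{|\zeta/P_\cP|^{2k}}}{\av{|\zeta|^{2k}}}.
\]
If $\cP$ consists of all primes up to $X$ then $R_k(\cP)\sim R_k$ by \eqref{hybrid}.

\begin{thm}\label{block thm}
Assume RH and fix $k>0$.
\begin{enumerate}
\item[(i)] If $\cP_1,\dots,\cP_n$ are disjoint and $\sum_{p\in\cP_i}1/p\leqs L$ for each $i$, then
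\[
\sum_{i=1}^n|R_k(\cP_i)-1|^2\ll e^{CL},
\]
where $C$ and the implied constant depend only on $k$.
\item[(ii)] If each prime $p\leqs X$ is placed in $\cP$ independently with probability $\varrho\leqs(\log\log X)^{-1/2}$, then the expected value of $|R_k(\cP)-1|$ is $O(\varrho\sqrt{\log\log X})+o(1)$.
\end{enumerate}
\end{thm}

For example, cut the primes up to $X$ into consecutive blocks $Y\leqs p<Y^A$. If $A$ is a small power of $\log\log X$, then (i) shows that $R_k(\cP)=1+o(1)$ for all but a vanishing proportion of the blocks, although the Euler product over a complete block has moment $\asymp A^{k^2}\to\infty$.

These results fall short of the splitting conjecture itself, which we do not prove for any new fixed $k$. Our arithmetic inputs are RH, mean values of short Dirichlet polynomials and the twisted fourth moment, and we do not expect them to suffice. The known correlations of the zeros do not determine their local statistics \cite{LR}, and we see nothing in these inputs that prevents those statistics from varying with the small primes.

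The theorems follow from three propositions. Set
\[
M_k(\cP)=\frac{\av{|P_\cP|^{2k}}\av{|\zeta/P_\cP|^{2k}}}{a(k)(\log T)^{k^2}},
\]
so that $R_k(\cP)=M_k(\cP)/M_k(\emptyset)$ and \eqref{KS} reads $M_k(\emptyset)\to g(k)$. All estimates are uniform in $\cP$.

\begin{prop}\label{near prop}
Assume RH. Uniformly for $3/2\leqs k\leqs5/2$,
\[
M_k(\cP)=\tfrac1{12}+O(|k-2|)+o(1).
\]
\end{prop}

\begin{prop}\label{explicit prop}
Assume RH. Locally uniformly in $k>0$ and in $0<k<2$ respectively,
\[
M_k(\cP)\geqs\frac1{\Gamma(k^2+1)}-o(1)
\qquad\text{and}\qquad
M_k(\cP)\leqs\frac{c_k}{\Gamma(k^2+1)}+o(1).
\]
\end{prop}

\begin{prop}\label{block prop}
Assume RH and fix $k>0$. There are numbers $0\leqs\kappa_p\ll1/p$ such that, for any sets $\cP_i$ of primes up to $X$ and any real $y_i$,
\[
\Big|\sum_iy_i\big(R_k(\cP_i)-1\big)\Big|^2
\ll
\sum_{i,j}y_iy_j\Big(\prod_{p\in\cP_i\cap\cP_j}(1+\kappa_p)-1\Big)
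+e^{-\sqrt{\log T}}\Big(\sum_i|y_i|\Big)^2.
\]
\end{prop}

Since $g$ is smooth and $g(2)=1/12$, Theorem \ref{near thm} follows from Proposition \ref{near prop}. Theorem \ref{explicit thm} follows from Proposition \ref{explicit prop}, because the minimum of $(k^2+1)(2-k)$ on $[0,4/3]$ is $50/27$. We deduce Theorem \ref{block thm} from Proposition \ref{block prop} in the last section.

The proofs build on the following earlier work. For $\cP=\emptyset$, the lower bound in Proposition \ref{explicit prop} is due to Conrey and Ghosh \cite{CG} and the upper bound to Heath-Brown \cite{HB}. We recast their arguments using Plancherel's theorem and show that the same constants apply after any set of small Euler factors is removed.

Propositions \ref{near prop} and \ref{block prop} use Soundararajan's inequality for $\log|\zeta|$ \cite{S} and the multiscale method of Harper \cite{Ha} and Radziwi\l\l--Soundararajan \cite{RS}. The idea of reaching exponents near $2$ through the twisted fourth moment of Hughes and Young \cite{HY} comes from Radziwi\l\l\ \cite{R}; see also \cite{HRS}. Those papers bound $|\zeta|^{2k}$ from above by $|\zeta|^4$ times squares of Dirichlet polynomials, and so lose a constant factor. We estimate the difference between $|\zeta|^{2k}$ and one such expression. Our polynomial is an entire function of $\eta=k-2$, and we bound its mean values for complex $\eta$ on the unit circle. This gains a factor $|\eta|$ at every scale, including on the exceptional sets where the polynomial does not resemble an Euler product.

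Section \ref{tools sec} collects some tools and section \ref{explicit sec} proves Proposition \ref{explicit prop}. Section \ref{upper sec} contains the main upper bound. Propositions \ref{near prop} and \ref{block prop} are proved in sections \ref{near sec} and \ref{block sec}. The letter $C$ denotes a positive constant which may change from line to line.

\section{Preliminary tools}\label{tools sec}

Let $(\omega_p)$ be independent and uniform on the unit circle, with expectation $\E$. Extend $\omega_n$ completely multiplicatively and put $z_p=\omega_p/\sqrt p$. Substituting $z_p$ for $p^{-s}$ turns a Dirichlet polynomial or a finite Euler product into a function of $\omega$. Its value at $\omega_p=p^{-it}$ is the original value at $\frac12+it$, and we use the same symbol for both. A \emph{trigonometric polynomial of length $N$} is a sum $\sum_{m,n\leqs N}c_{m,n}\omega_m\overline{\omega_n}$, in which we may take $(m,n)=1$.

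\begin{lem}\label{mean lem}
If $\Phi$ is a trigonometric polynomial of length $N\leqs T^{1/4}$ which is non-negative for all $\omega$, then $\av{\Phi}=(1+O(T^{-1/4}))\E\Phi$.
\end{lem}

\begin{proof}
By positivity $|c_{m,n}|\leqs c_{1,1}=\E\Phi$. There are at most $N^2$ other terms, and for each of them $\av{(n/m)^{it}}\ll N/T$.
\end{proof}

Let $E_n(z)=\sum_{i\leqs n}z^i/i!$. Since $\sum_{i>n}|z|^i/i!\leqs e^{e|z|-n}$, we have
\begin{equation}\label{trunc}
|E_n(z)e^{-z}-1|\leqs e^{4|z|-n}\qquad(z\in\mathbb C).
\end{equation}
Put $n_0=\lfloor\log T/(\log\log T)^2\rfloor$. If $L(s)=\sum_{n\leqs X_0}c_nn^{-s}$ has bounded coefficients, then $|L|\ll\sqrt{X_0}=o(n_0)$ for all $\omega$. Hence
\begin{equation}\label{short}
e^L=\big(1+O(e^{-n_0/2})\big)E_{n_0}(L),
\end{equation}
and $E_{n_0}(L)$ is a Dirichlet polynomial of length $X_0^{n_0}=T^{o(1)}$. This applies to products of bounded powers of $P_\cP$ and of $P_0:=P_{X_0}$. In particular,
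\begin{equation}\label{P mean}
\av{|P_\cP|^{2k}}=\big(1+O(e^{-n_0/2})\big)\E|P_\cP|^{2k}.
\end{equation}

The next lemma shows that the truncation of prime powers is harmless.

\begin{lem}\label{local lem}
Let $K\geqs1$ be an integer. For $p\leqs x$ let $h_p(z)=\sum_{m\geqs1}c_{p,m}z^m/m$ with $|c_{p,m}|\leqs K$. Changing the $c_{p,m}$ with $p^m>x$, subject to this bound, multiplies $\prod_{p\leqs x}\E|e^{h_p(z_p)}|^2$ by $1+O_K(x^{-1/3})$.
\end{lem}

\begin{proof}
Write $e^{h_p(z)}=\sum_m\beta_mz^m$. Then $|\beta_m|\leqs(m+1)^K$, the local factor is $\sum_m|\beta_m|^2p^{-m}\geqs1$, and the $\beta_m$ with $p^m\leqs x$ do not change. The lemma follows from
\[
\sum_{p\leqs x}\ \sum_{p^m>x}\frac{(m+1)^{2K}}{p^m}
\leqs x^{-1/3}\sum_p\sum_{m\geqs2}\frac{(m+1)^{2K}}{p^{2m/3}}\ll x^{-1/3}.\qedhere
\]
\end{proof}

Define
\[
\cL=\frac{\log T}{e^\gamma\log X_0},
\qquad
\Pi=\E\Big[|P_\cP|^{-2k}\prod_{p\leqs X_0}|1-z_p|^{-2k}\Big]\geqs1.
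\]
Lemma \ref{local lem} with $x=X$ and Mertens' theorem give
\[
\Pi\cdot\E|P_\cP|^{2k}\sim\prod_{p\leqs X_0}\E|1-z_p|^{-2k}\sim a(k)(e^\gamma\log X_0)^{k^2}.
\]
Using \eqref{P mean}, and also Lemma \ref{local lem} with $x=X_0$, we find uniformly for bounded $k>0$ that
\begin{equation}\label{norm}
M_k(\cP)\sim\frac{\av{|\zeta/P_\cP|^{2k}}}{\Pi\cL^{k^2}},
\qquad
\E|P_0/P_\cP|^{2k}\sim\Pi.
\end{equation}
The same argument shows that $\av{|P_X|^{2k}}\sim a(k)(e^\gamma\log X)^{k^2}$ holds uniformly for such $k$.

\section{Explicit bounds: Proof of Proposition \ref{explicit prop}}\label{explicit sec}

To prove local uniformity we may work along a sequence on which $k$ converges to a positive limit, which is less than $2$ in the case of the upper bound.

\subsection{The diagonal}
For $\Re s>1$ write
\[
f(s)=\big(\zeta(s)/P_\cP(s)\big)^k=\sum_{n\geqs1}b(n)n^{-s}.
\]
The function $b$ is multiplicative and $0\leqs b(n)\leqs d_k(n)$. Fix $y>0$ and consider the Euler product of $\sum_nb(n)^2n^{-1-y/\log T}$. The primes $p\leqs X_0$ contribute $(1+o(1))\Pi$. The others contribute
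\[
(1+o(1))\prod_{p>X_0}\big(1-p^{-1-y/\log T}\big)^{-k^2}\sim(\cL/y)^{k^2}.
\]
Now $y^{-k^2}$ is the Laplace transform of $d\nu(x)=x^{k^2-1}dx/\Gamma(k^2)$. The continuity theorem for Laplace transforms therefore gives, for fixed $\beta>0$ and $y\geqs0$,
\begin{equation}\label{diag}
\frac1{\Pi\cL^{k^2}}\sum_{n\leqs T^\beta}\frac{b(n)^2}{n^{1+2y/\log T}}=\int_0^\beta e^{-2yx}d\nu(x)+o(1).
\end{equation}

\subsection{A smoothed moment}
Let $\Delta=T/\log T$ and $\tau\in[T/2,3T]$, and set
\[
w(s)=\exp\Big(\frac{(s-\frac12-i\tau)^2}{2\Delta^2}\Big),
\qquad
F(s)=\Big(\frac{(s-1)\zeta(s)}{sP_\cP(s)}\Big)^kw(s).
\]
On RH the function $F$ is holomorphic for $\Re s>1/2$ and continuous for $\Re s\geqs1/2$, and it decays rapidly in vertical strips. Thus
\[
\phi(u)=\frac1{2\pi i}\int_{(\sigma)}F(s)e^{u(s-1/2)}ds
\]
does not depend on $\sigma\geqs1/2$. For $0\leqs y\leqs1$, Plancherel's theorem gives
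\begin{equation}\label{planch}
\begin{split}
J(y)&:=\frac1{\sqrt\pi\,\Delta\,\Pi\cL^{k^2}}\int_{\mathbb R}\Big|F\Big(\frac12+\frac y{\log T}+it\Big)\Big|^2dt\\
&\phantom{:}=\frac{2\sqrt\pi}{\Delta\,\Pi\cL^{k^2}}\int_{\mathbb R}|\phi(u)|^2e^{-2yu/\log T}du.
\end{split}
\end{equation}

Fix $0<\beta<1$. We evaluate the part of the last integral with $u\leqs\beta\log T$. Let $\phi_0$ be defined like $\phi$, with $fw$ in place of $F$, on the line $\sigma_0=1+1/\log T$. Termwise integration gives
\[
\phi_0(u)=\frac\Delta{\sqrt{2\pi}}\sum_n\frac{b(n)}{\sqrt n}\exp\Big(i\tau(u-\log n)-\frac{\Delta^2(u-\log n)^2}2\Big).
\]
On this line $F-fw\ll(\log T)^k|w(s)/s|$. For $u\leqs\log T$ we also have $e^{-2yu/\log T}\ll Te^{-2u(\sigma_0-1/2)}$. Plancherel's theorem on the line $\sigma_0$ therefore yields
\[
\int_{-\infty}^{\log T}|\phi-\phi_0|^2e^{-2yu/\log T}du\ll\frac{\Delta(\log T)^{2k}}T=o(\Delta).
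\]
If $u\leqs\beta\log T$, at most one $n$ satisfies $|u-\log n|\leqs T^{-\beta}/10$. The other terms of $\phi_0(u)$ are negligible, since $\Delta T^{-\beta}$ exceeds a positive power of $T$. So only the diagonal terms of $|\phi_0|^2$ contribute. By \eqref{diag}, the range $u\leqs\beta\log T$ contributes
\[
\int_0^\beta e^{-2yx}d\nu(x)+o(1)
\]
to $J(y)$. On the remaining range $0\leqs e^{-2yu/\log T}\leqs e^{-2y\beta}$. Hence
\begin{equation}\label{J lower}
J(0)\geqs\frac{\beta^{k^2}}{\Gamma(k^2+1)}-o(1)
\end{equation}
and
\begin{equation}\label{J upper}
J(y)-e^{-2y\beta}J(0)\leqs\int_0^\beta\big(e^{-2yx}-e^{-2y\beta}\big)d\nu(x)+o(1).
\end{equation}

\subsection{Completion of the proof}
On RH, the Hadamard product shows that the modulus of Riemann's function $\xi(\sigma+it)$ increases with $\sigma\geqs1/2$. By Stirling's formula, for $t\in[T/4,4T]$,
\[
\big|\zeta\big(\tfrac12+\tfrac y{\log T}+it\big)\big|\geqs\big(e^{-y/2}-o(1)\big)|\zeta(\tfrac12+it)|.
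\]
The same shift changes $\log P_\cP$ by $O(\sqrt{X_0}/\log T)=o(1)$. The values $t\notin[T/4,4T]$ contribute $o(1)$ to \eqref{planch}. Thus
\[
J(y)\geqs\big(e^{-ky}-o(1)\big)J(0)-o(1).
\]
Choose $\beta$ so that $2\beta$ exceeds the limit of $k$, and fix $y>0$. Then \eqref{J upper} gives
\[
J(0)\leqs\frac1{e^{-ky}-e^{-2y\beta}}\int_0^\beta\big(e^{-2yx}-e^{-2y\beta}\big)d\nu(x)+o(1).
\]
As $y\to0$ and $\beta\to1$, the main term tends to
\[
\frac2{2-k}\int_0^1(1-x)\,d\nu(x)=\frac{c_k}{\Gamma(k^2+1)}.
\]
Together with \eqref{J lower}, this shows that $J(0)$ obeys both bounds of the proposition, uniformly in $\tau$.

To remove the weight, let $H=T/\log\log T$ and integrate over $\tau$. For the upper bound use $\tau\in[T-H,2T+H]$. The integral of $(\sqrt\pi\Delta)^{-1}|w(\frac12+it)|^2$ is then $1-o(1)$ for $t\in[T,2T]$. For the lower bound use $\tau\in[T+H,2T-H]$. The integral is then at most $1$, and the values $t\notin[T,2T]$ are negligible because $e^{-H^2/\Delta^2}$ is smaller than any power of $1/T$. The proposition now follows from \eqref{norm}.

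\section{An upper bound with weights on the small primes}\label{upper sec}

\subsection{The prime sums}
For $p\leqs x$ let $w_x(p)=p^{-1/\log x}\log(x/p)/\log x$. Thus $0\leqs w_x(p)\leqs1$ and $w_x(p)=1+O(\log p/\log x)$. We use Soundararajan's inequality in the form of \cite[Proposition 1]{Ha}. On RH, for large $T$, $t\in[T,2T]$ and $2\leqs x\leqs T^2$,
\[
\log|\zeta(\tfrac12+it)|\leqs\Re\sum_{p\leqs x}\frac{w_x(p)}{p^{1/2+it}}+\Re\sum_{p\leqs\min(\sqrt x,\log T)}\frac1{2p^{1+2it}}+\frac{\log T}{\log x}+O(1).
\]

Fix $K\geqs1$, and let $\delta>0$ be sufficiently small in terms of $K$. Put
\[
x_j=X_0^{e^j},\qquad\theta_j=\frac{\log x_j}{\log T},\qquad V_j(s)=\sum_{X_0<p\leqs x_j}\frac{w_{x_j}(p)}{p^s}\qquad(0\leqs j\leqs J),
\]
where from now on $J$ is the largest integer with $\theta_J\leqs\delta$. Thus $V_0=0$ and $\theta_J\asymp1$.

Take $x=x_j$ in the inequality. Replacing $w_x(p)$ by $1$ for $p\leqs X_0$ costs $O(\sqrt{X_0}/\log x_j)=O(1/\theta_j)$. The primes $\sqrt{X_0}<p\leqs\log T$ contribute $O(1)$ to the second sum, and the terms of $\log P_0$ with $m\geqs3$ are $O(1)$. Therefore
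\begin{equation}\label{sound}
|\zeta|\leqs e^{C/\theta_j}\,|P_0e^{V_j}|\qquad(0\leqs j\leqs J)
\end{equation}
on $[T,2T]$, with $C$ absolute.

For $1\leqs j\leqs J$ let $D_j=V_j-V_{j-1}=\sum_{X_0<p\leqs x_j}q_j(p)p^{-s}$. Then $q_j(p)\ll\log p/\log x_j$, and so
\begin{equation}\label{coeff}
\sum_p\frac{|q_j(p)|}p\ll1,\qquad\sum_p\frac{q_j(p)^2}p\ll1.
\end{equation}
For complex $v$ define
\[
N_j(v)=\prod_{i=1}^jE_{n_i}(vD_i),\qquad n_i=\lfloor\theta_i^{-4/5}\rfloor\quad(i\geqs1).
\]
This is entire in $v$, with $N_j(0)=1$. As a Dirichlet polynomial it has length at most $T^{6\delta^{1/5}}\leqs T^{1/100}$.

By a \emph{tilt} we mean a probability measure whose density with respect to the law of $\omega$ is proportional to a finite product $\prod_p\exp(\varphi_p(\omega_p))$, where the $\varphi_p$ are real and $|\varphi_p|\leqs K'/\sqrt p$ for a fixed $K'$. We write $\E^*$ for the corresponding expectation.

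\begin{lem}\label{tilt lem}
For any tilt, any integer $r\geqs1$, any $|v|\leqs K$ and all $j$,
\[
\E^*|D_j|^{2r}\leqs(Cr)^r,\qquad\E^*\big|N_j(v)e^{-vV_j}\big|^8\leqs C,
\]
where $C$ depends only on $K$ and $K'$.
\end{lem}

\begin{proof}
Under a tilt the $\omega_p$ remain independent, and $\E^*\omega_p\ll p^{-1/2}$. By \eqref{coeff} we have $\E^*D_j\ll1$. Hoeffding's inequality, applied to the real and imaginary parts, then shows that $|D_j|>y$ with probability at most $Ce^{-y^2/C}$. This gives the first bound. It also gives $\|e^{4K|D_j|}\|_r\leqs e^{Cr}$ for real $r\geqs1$, with norms taken under the tilt.

Let $r_i=\theta_i^{-1/2}$, so that $\sum_i1/r_i\leqs3\delta^{1/2}\leqs1/8$. By \eqref{trunc} and H\"older's inequality,
\[
\big\|N_j(v)e^{-vV_j}\big\|_8\leqs\prod_{i=1}^j\big\|1+e^{4K|D_i|-n_i}\big\|_{r_i}\leqs\prod_{i=1}^j\big(1+e^{Cr_i-n_i}\big).
\]
The last product is bounded, because $4/5>1/2$ and the $\theta_i\leqs1$ form a geometric progression.
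\end{proof}

\subsection{The main estimate}
For $0\leqs j\leqs J$ let $\cS_j$ be the set of $t\in[T,2T]$ such that
\[
|D_i|\leqs\theta_i^{-3/4}\quad(1\leqs i\leqs j)\qquad\text{and, if }j<J,\qquad|D_{j+1}|>\theta_{j+1}^{-3/4}.
\]
These sets partition $[T,2T]$.

\begin{lem}\label{key lem}
Let $W\geqs0$ be a trigonometric polynomial of length at most $T^{1/100}$ involving only the primes $p\leqs X_0$. For any fixed $B>0$, any complex $|u|,|v|\leqs K$ and $0\leqs j\leqs J$,
\[
\av{\mathbf 1_{\cS_j}\,W\,|e^{uV_j}N_J(v)|^2}\ll_{B,K}e^{-B/\theta_j}\cL^{|u+v|^2}\,\E W.
\]
\end{lem}

\begin{proof}
Since $\delta$ is small, $\sum_i\exp(4K\theta_i^{-3/4}-n_i)\leqs1/2$. By \eqref{trunc} we therefore have $|e^{uV_j}|\leqs2|N_j(u)|$ on $\cS_j$. For $j<J$ put
\[
\Psi=\big(\theta_{j+1}^{3/4}|D_{j+1}|\big)^{2r},\qquad r=\Big\lfloor\frac1{100\,\theta_{j+1}}\Big\rfloor,
\]
and for $j=J$ put $\Psi=1$. Then $\Psi\geqs1$ on $\cS_j$. The function $W|N_j(u)N_J(v)|^2\Psi$ is a non-negative trigonometric polynomial of length at most $T^{4/100}$. By Lemma \ref{mean lem} and independence, the mean value in the statement is
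\[
\ll\E W\cdot\E\big[|N_j(u)N_J(v)|^2\Psi\big].
\]

Consider the tilt with density proportional to $|e^{uV_j+vV_J}|^2$. The coefficient of $z_p$ in $uV_j+vV_J$ is $u+v+O(\log p/\log x_j)$ for $X_0<p\leqs x_j$, and is $O(1)$ for $x_j<p\leqs x_J$. Since $\E|e^{c\omega_p}|^2\leqs e^{|c|^2}$, the normalising constant satisfies
\[
\E|e^{uV_j+vV_J}|^2\ll\cL^{|u+v|^2}\theta_j^{-C}.
\]
By H\"older's inequality and Lemma \ref{tilt lem},
\[
\E^*\Big[\big|N_j(u)e^{-uV_j}\big|^2\,\big|N_J(v)e^{-vV_J}\big|^2\,\Psi\Big]\ll(\E^*\Psi^2)^{1/2}.
\]
If $j<J$, the right side is at most $(Cr\theta_{j+1}^{3/2})^r\leqs(C\theta_{j+1}^{1/2})^r$. This is $\ll_B\theta_j^Ce^{-B/\theta_j}$, as $r\asymp1/\theta_j$. If $j=J$ the required bound holds because $\theta_J\asymp1$.
\end{proof}

Take $K\geqs k$, $u=k$ and $v=0$. We use \eqref{sound} on each $\cS_j$, replace $P_0^k$ by a polynomial using \eqref{short}, and sum over $j$. This gives
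\begin{equation}\label{weighted}
\av{|\zeta|^{2k}W}\ll_k\cL^{k^2}\,\E\big[|P_0|^{2k}W\big]
\end{equation}
for all $W$ as in the lemma of length $T^{o(1)}$.

\section{Moments near the fourth: Proof of Proposition \ref{near prop}}\label{near sec}

Write $k=2+\eta$ with $|\eta|\leqs1/2$, and take $K=4$ in section \ref{upper sec}. Set
\[
U=P_0^{\eta}P_\cP^{-k},\qquad N=N_J(\eta).
\]

\subsection{Reduction to a twisted fourth moment}
We first show that
\begin{equation}\label{reduction}
\av{|\zeta/P_\cP|^{2k}}=\av{|\zeta|^4|UN|^2}+O\big(|\eta|\,\Pi\cL^{k^2}\big).
\end{equation}
Consider the entire functions $h_j(v)=N_J(v)e^{-vV_j}$, and write
\[
\|h_j\|^2=\int_0^1|h_j(e^{2\pi i\vartheta})|^2d\vartheta.
\]
We have $h_j(0)=1$, and every Taylor coefficient of $h_j$ has modulus at most $\|h_j\|$. Hence $\|h_j\|\geqs1$ and $|h_j(\eta)-1|\leqs2|\eta|\,\|h_j\|$. It follows that
\begin{equation}\label{schwarz}
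\big||h_j(\eta)|^2-1\big|\leqs6|\eta|\,\|h_j\|^2.
\end{equation}

Let $Y_j=|\zeta/(P_0e^{V_j})|$, so that $Y_j\leqs e^{C/\theta_j}$ by \eqref{sound}. For each $j$ we have the identity
\[
|\zeta/P_\cP|^{2k}-|\zeta|^4|UN|^2=|P_0e^{V_j}/P_\cP|^{2k}\Big(Y_j^{4+2\eta}-Y_j^4|h_j(\eta)|^2\Big).
\]
The mean value theorem gives $|Y^{4+2\eta}-Y^4|\ll|\eta|(1+Y^6)$ for all $Y\geqs0$. Combining this with \eqref{schwarz}, we see that the difference is
\[
\ll|\eta|\,e^{C/\theta_j}\,|P_0/P_\cP|^{2k}\int_0^1\big|e^{(k-v)V_j}N_J(v)\big|^2d\vartheta,\qquad v=e^{2\pi i\vartheta}.
\]
Use this bound on $\cS_j$, and apply Lemma \ref{key lem} with $u=k-v$ and $B=C+1$. For $W$ take the polynomial approximation to $|P_0/P_\cP|^{2k}$ given by \eqref{short}. Then $u+v=k$ for every $\vartheta$, and $\E W\ll\Pi$ by \eqref{norm}. So $\cS_j$ contributes $O(|\eta|e^{-1/\theta_j}\Pi\cL^{k^2})$. Summing over $j$ proves \eqref{reduction}.

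\subsection{The formula of Hughes and Young}
Let $\psi$ be smooth, with $0\leqs\psi\leqs1$ and $\psi^{(i)}\ll_i(T/\log T)^{-i}$. Suppose that it equals $\mathbf 1_{[T,2T]}$ except within $T/\log T$ of the endpoints. For shifts $\alpha=(\alpha_1,\dots,\alpha_4)$ with $\alpha_i\ll1/\log T$ and a trigonometric polynomial $\Phi$, put
\begin{multline*}
I(\alpha;\Phi)=\int_{\mathbb R}\zeta(\tfrac12+\alpha_1+it)\zeta(\tfrac12+\alpha_2+it)\\
\times\zeta(\tfrac12+\alpha_3-it)\zeta(\tfrac12+\alpha_4-it)\,\Phi\,\psi(t)\,dt.
\end{multline*}
Define also
\[
Z(\alpha)=\frac{\prod_{i=1}^2\prod_{j=3}^4\zeta(1+\alpha_i+\alpha_j)}{\zeta(2+\alpha_1+\alpha_2+\alpha_3+\alpha_4)},
\]
\[
\cE_\alpha=\prod_{p\leqs x_J}\ \prod_{i=1}^2(1-z_pp^{-\alpha_i})^{-1}\prod_{j=3}^4(1-\overline{z_p}\,p^{-\alpha_j})^{-1}.
\]
Let $\alpha'$ run over the six vectors
\begin{gather*}
(\alpha_1,\alpha_2,\alpha_3,\alpha_4),\quad(-\alpha_3,-\alpha_4,-\alpha_1,-\alpha_2),\quad(-\alpha_3,\alpha_2,-\alpha_1,\alpha_4),\\
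(-\alpha_4,\alpha_2,\alpha_3,-\alpha_1),\quad(\alpha_1,-\alpha_3,-\alpha_2,\alpha_4),\quad(\alpha_1,-\alpha_4,\alpha_3,-\alpha_2).
\end{gather*}

\begin{thm}[{\cite[Theorem 1.1]{HY}}]
Let $\Phi=\omega_m\overline{\omega_n}$, where $m,n$ are coprime, have no prime factor above $x_J$, and satisfy $mn\leqs T^{2/11-\epsilon}$. Then
\begin{equation}\label{HY}
I(\alpha;\Phi)=\sum_{\alpha'}Z(\alpha')\,\frac{\E[\Phi\,\cE_{\alpha'}]}{\E\,\cE_{\alpha'}}\int_{\mathbb R}\Big(\frac t{2\pi}\Big)^{\frac12\sum_i(\alpha_i'-\alpha_i)}\psi(t)\,dt+O\big(T^{3/4+\epsilon}(mn)^{7/8}\big).
\end{equation}
\end{thm}

In \cite{HY} the ratio of expectations appears as $(mn)^{-1/2}B_{\alpha',m,n}(0)$. The two forms agree on expanding the geometric series in $\cE_{\alpha'}$.

Let $A$ be $N$ times the polynomial approximation \eqref{short} to $U$. It has length at most $T^{1/50}$. The trigonometric polynomial $|A|^2$ has at most $T^{1/25}$ coefficients, each bounded by $\E|A|^2$, which is $O((\log T)^C)$ by Lemma \ref{tilt lem}. By linearity, \eqref{HY} holds for $\Phi=|A|^2$ with error $O(T^{9/10})$.

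\subsection{The arithmetic factor}

\begin{lem}\label{arith lem}
Let $\rho=\Pi\cL^{k^2}/(a(2)(\log T)^4)$. Uniformly for $|\alpha_i|\leqs81/\log T$,
\[
\frac{\E[|A|^2\cE_\alpha]}{\E\,\cE_\alpha}=\rho\,\big(1+O(|\eta|)+o(1)\big).
\]
\end{lem}

\begin{proof}
Write $\cE_\alpha=\cE_\alpha^-\cE_\alpha^+$, where the two factors contain the primes $p\leqs X_0$ and $p>X_0$ respectively. By independence the ratio factors in the same way.

For all $\omega$ we have $\cE_\alpha^-=(1+O(\sqrt{X_0}/\log T))\cE_0^-$, and $\cE_0^-=\prod_{p\leqs X_0}|1-z_p|^{-4}$ is positive. Lemma \ref{local lem} with $x=X_0$ gives $\E[|U|^2\cE_0^-]\sim\Pi$, while $\E\,\cE_0^-\sim a(2)(e^\gamma\log X_0)^4$. The small primes therefore contribute
\[
(1+o(1))\frac{\Pi\cL^4}{a(2)(\log T)^4}.
\]

It remains to show that
\begin{equation}\label{large}
\frac{\E[|N|^2\cE_\alpha^+]}{\E\,\cE_\alpha^+}=\cL^{k^2-4}\big(1+O(|\eta|)+o(1)\big).
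\end{equation}
For $X_0<p\leqs x_J$ put $a_p=p^{-\alpha_1}+p^{-\alpha_2}$, $b_p=p^{-\alpha_3}+p^{-\alpha_4}$ and $w_p=w_{x_J}(p)$. Up to errors $O(\log p/\log T)$ these equal $2$, $2$ and $1$. Also $\sum_{X_0<p\leqs x_J}1/p=\log\cL+O(1)$. The local factor of $\E[|e^{\eta V_J}|^2\cE_\alpha^+]$ is
\[
1+\frac{(a_p+\eta w_p)(b_p+\eta w_p)}p+O(p^{-2}).
\]
The case $\eta=0$ shows that $|\E\,\cE_\alpha^+|\asymp\cL^4$. Dividing by this case, we obtain
\begin{align*}
\frac{\E[|e^{\eta V_J}|^2\cE_\alpha^+]}{\E\,\cE_\alpha^+}
&=\exp\Big(\sum_{X_0<p\leqs x_J}\frac{\eta w_p(a_p+b_p)+\eta^2w_p^2}p+o(1)\Big)\\
&=\cL^{4\eta+\eta^2}\big(1+O(|\eta|)+o(1)\big),
\end{align*}
and $4\eta+\eta^2=k^2-4$.

We must still replace $e^{\eta V_J}$ by $N=h_J(\eta)e^{\eta V_J}$. By \eqref{schwarz} this changes the numerator by at most
\[
6|\eta|\,\E\big[|e^{\eta V_J}|^2|\cE_\alpha^+|\,\|h_J\|^2\big]\ll|\eta|\,\E\big[|e^{\eta V_J}|^2|\cE_\alpha^+|\big].
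\]
Here we applied Lemma \ref{tilt lem} to the tilt with density proportional to $|e^{\eta V_J}|^2|\cE_\alpha^+|$. The last expectation has local factors
\[
1+\frac{|\eta w_p+(a_p+\overline{b_p})/2|^2}p+O(p^{-2}),
\]
so it is $O(\cL^{k^2})$. This proves \eqref{large}.
\end{proof}

\begin{proof}[Completion of the proof of Proposition \ref{near prop}]
The function $I(\alpha;|A|^2)-\rho I(\alpha;1)$ is holomorphic for $|\alpha_i|\leqs1$. On the torus $|\alpha_i|=3^i/\log T$ we have $|\alpha_i\pm\alpha_j|\gg1/\log T$ for $i\neq j$, and so $Z(\alpha')\ll(\log T)^4$. By \eqref{HY} and Lemma \ref{arith lem}, on this torus
\[
I(\alpha;|A|^2)-\rho I(\alpha;1)\ll\big(|\eta|+o(1)\big)\,T\,\Pi\cL^{k^2}.
\]
By Cauchy's formula the same bound holds at $\alpha=0$. Ingham's theorem gives $I(0;1)\sim\frac1{12}a(2)T(\log T)^4$. Choosing first $\psi\leqs\mathbf 1_{[T,2T]}$ and then $\psi\geqs\mathbf 1_{[T,2T]}$, we conclude that
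\[
\av{|\zeta|^4|A|^2}=\big(\tfrac1{12}+O(|\eta|)+o(1)\big)\,\Pi\cL^{k^2}.
\]
Since $|A|=(1+o(1))|UN|$, the proposition follows from \eqref{reduction} and \eqref{norm}.
\end{proof}

\section{Blocks of primes: Proofs of Proposition \ref{block prop} and Theorem \ref{block thm}}\label{block sec}

\begin{proof}[Proof of Proposition \ref{block prop}]
Write $\mu(W)=\av{|\zeta|^{2k}W}/\av{|\zeta|^{2k}}$, and let $\E^*$ refer to the tilt with density proportional to $|P_X|^{2k}$. The part of $\log P_0$ coming from the primes $p\leqs X$ differs from $\log P_X$ by
\[
\ll1+\sum_{\sqrt X<p\leqs X}\frac1p\ll1.
\]
Also $\E|P_0|^{2k}\ll(\log X_0)^{k^2}$, and $\av{|\zeta|^{2k}}\gg(\log T)^{k^2}$ by Proposition \ref{explicit prop}. Hence \eqref{weighted} gives
\begin{equation}\label{dominate}
\mu(W)\ll\E^*W
\end{equation}
for every non-negative trigonometric polynomial $W$ of length $T^{o(1)}$ in the primes $p\leqs X$.

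Put $H_\cP=|P_\cP|^{-2k}\,\E|P_\cP|^{2k}$. Then $H_\cP=\prod_{p\in\cP}H_{\{p\}}$, and under the tilt the factors are independent, with
\[
\E^*H_{\{p\}}=1,\qquad\E^*H_{\{p\}}^2=\E|P_{\{p\}}|^{2k}\cdot\E|P_{\{p\}}|^{-2k}=:1+\kappa_p.
\]
Here $0\leqs\kappa_p\ll1/p$. The function $S=\sum_iy_i(H_{\cP_i}-1)$ therefore satisfies
\[
\E^*S^2=\sum_{i,j}y_iy_j\Big(\prod_{p\in\cP_i\cap\cP_j}(1+\kappa_p)-1\Big).
\]

Let $\varepsilon=e^{-n_0/3}\sum_i|y_i|$. We have $H_\cP\leqs e^{o(n_0)}$ for all $\omega$. So by \eqref{short} there is a real trigonometric polynomial $\widetilde S=S+O(\varepsilon)$ of length $T^{o(1)}$ in the primes $p\leqs X$. By \eqref{P mean},
\[
\sum_iy_i\big(R_k(\cP_i)-1\big)=\mu(S)+O(\varepsilon)=\mu(\widetilde S)+O(\varepsilon).
\]
Finally, the Cauchy--Schwarz inequality and \eqref{dominate} give
\[
\mu(\widetilde S)^2\leqs\mu(\widetilde S^2)\ll\E^*\widetilde S^2\ll\E^*S^2+\varepsilon^2.\qedhere
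\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{block thm}]
For (i) we may discard empty sets, so that $n\leqs X_0$. Take $y_i=R_k(\cP_i)-1$ in Proposition \ref{block prop}. The terms with $i\neq j$ vanish, and we obtain
\[
\Big(\sum_iy_i^2\Big)^2\ll\big(e^{CL}+X_0e^{-\sqrt{\log T}}\big)\sum_iy_i^2,
\]
as required.

For (ii) let $\cP_i$ run over all sets of primes up to $X$. Let $y_i$ be the probability of $\cP_i$ multiplied by the sign of $R_k(\cP_i)-1$. A prime lies in the intersection of two independent copies of $\cP$ with probability $\varrho^2$. Since $\kappa_p\geqs0$, the double sum in Proposition \ref{block prop} is at most
\[
\prod_{p\leqs X}(1+\varrho^2\kappa_p)-1\ll\varrho^2\log\log X.
\]
Taking square roots completes the proof.
\end{proof}

\end{document}
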